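\documentclass{amsart}

\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\pa}{\partial}
\newcommand{\ra}{\rightarrow}
\newcommand{\del}{\delta}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\title[A Short Proof of Global Stability]{A Short Proof of Weak Global Stability for Lifschitz-Slyozov-Wagner like equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Conlon and Niethammer on weak global asymptotic stability for Lifschitz-Slyozov-Wagner (LSW) like systems, for both subcritical and critical initial data. The proof follows a sequence of characteristics and rests on the monotonicity of the cross ratio of four of them. It uses neither the evolution of the beta function nor a comparison with the quadratic model. It also shows that the extra hypotheses previously imposed in the critical case are unnecessary.
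\end{abstract}

\maketitle

\section{Introduction.}
The theory of Lifschitz, Slyozov and Wagner \cite{ls,w} describes a population of clusters in which the large ones grow at the expense of the small ones, while the total volume stays fixed. When the initial volumes are bounded, one can measure volume in units of the largest cluster and use the logarithm of the largest volume as time \cite{np1}. If $c(x,t)\ge 0$ is the rescaled density of clusters, then $w(x,t)=\int_x^1c(x',t)\,dx'$ satisfies
\begin{gather}
\frac{\pa w(x,t)}{\pa t}+[\phi(x)-\kappa(t)\psi(x)]\frac{\pa w(x,t)}{\pa x}=w(x,t),\quad 0\le x<1,\ t\ge 0, \label{pde}\\
\int_0^1w(x,t)\,dx=1,\quad t\ge 0, \label{mass}
\end{gather}
with $\phi(x)=x^{1/3}-x$ and $\psi(x)=1-x^{1/3}$. Following Conlon and Niethammer \cite{cn}, we allow any functions $\phi,\psi\in C[0,1]\cap C^2(0,1]$ such that
\begin{align}
&\phi\text{ is concave},\quad \phi(0)=\phi(1)=0,\quad -1<\phi'(1)<0, \label{phi}\\
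&\psi\text{ is convex},\quad \psi(1)=0,\quad \psi'(1)<0. \label{psi}
\end{align}
In \cite{cn} it is also assumed that $\psi''(1)>\phi''(1)$, which we shall not need. For most of the results we require, as in \cite{cn}, that
\be\label{third}
\phi,\psi\in C^3(0,1],\qquad \phi'''\ge 0,\qquad \psi'''\le 0.
\ee
The LSW coefficients have all of these properties.

The initial function $w_0=w(\cdot,0)$ is absolutely continuous, non-increasing and positive on $[0,1)$, with $w_0(1)=0$. As in \cite{cn}, a solution is obtained by transporting $w_0$ along the characteristics of (\ref{pde}), and $\kappa(\cdot)$ is continuous and positive; see \cite{laurencot,np2} for the well-posedness of the LSW system. Differentiation of (\ref{mass}) gives $\int_0^1[x+\phi-\kappa\psi]c\,dx=0$, that is
\be\label{kappa}
\kappa(t)=\int_0^1[x+\phi(x)]c(x,t)\,dx\Big/\int_0^1\psi(x)c(x,t)\,dx .
\ee

The large time behavior depends on how $w_0$ vanishes at $x=1$. This was shown by Carr and Penrose \cite{cp} for a linear model and by Niethammer and Pego \cite{np1} for the LSW system. Niethammer and Vel\'azquez \cite{nv1,nv2} then proved local asymptotic stability of the time independent solutions. A convenient way to describe the vanishing of $w_0$ is through Conlon's beta function \cite{c}. Our assumption on the initial data is that
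\be\label{beta}
\beta(x)=\frac{c(x,0)}{w_0(x)^2}\int_x^1w_0(x')\,dx'\quad\text{satisfies}\quad\lim_{x\ra 1}\beta(x)=\beta_0\in(0,1].
\ee
The data are called \emph{subcritical} if $\beta_0<1$ and \emph{critical} if $\beta_0=1$. The main result of \cite{cn}, which consists of Theorems 1.1 and 1.3 of that paper, is contained in the two theorems below. All constants depend only on $\phi$, $\psi$ and $w_0$.

\begin{theorem}\label{sub}
Let $w$ solve (\ref{pde}), (\ref{mass}), where (\ref{phi}), (\ref{psi}) hold and the initial data satisfy (\ref{beta}) with $\beta_0<1$. Then $\kappa(t)\ge C_1>0$ for all $t\ge 0$. If (\ref{third}) also holds, then $\kappa(t)\le C_2<\infty$ for all $t\ge 0$, and
\be\label{avg}
\lim_{T\ra\infty}\frac1T\int_0^T\kappa(t)\,dt=\frac{1/\beta_0-\phi'(1)-1}{|\psi'(1)|}\ .
\ee
\end{theorem}

\begin{theorem}\label{crit}
Let $w$ solve (\ref{pde}), (\ref{mass}), where (\ref{phi}), (\ref{psi}), (\ref{third}) hold and the initial data satisfy (\ref{beta}) with $\beta_0=1$. Then $0<C_1\le\kappa(t)\le C_2<\infty$ for all $t\ge 0$, and (\ref{avg}) holds.
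\end{theorem}

Theorem \ref{sub} is Theorem 1.1 of \cite{cn}. Theorem \ref{crit} is Theorem 1.3 of \cite{cn} with two hypotheses removed. The first is that the function
\[
x\mapsto\phi'(x)+\phi'(1)-\phi(x)[\psi'(x)+\psi'(1)]/\psi(x)
\]
be decreasing. The second is that either $\lim_{x\ra0}\phi(x)/x=\infty$, or else $\phi,\psi\in C^2[0,1]$ and $\beta\le 1$ near $x=1$. In particular $\beta$ may oscillate about $1$ when $\phi'(0)<\infty$, a case left open in the remark following Proposition 4.2 of \cite{cn}.

The proof in \cite{cn} estimates the beta function of $w(\cdot,t)$ along characteristics, with separate arguments for subcritical and critical data. In the critical case it then transforms the system into a perturbation of the model with quadratic $\phi,\psi$. Convergence of $\kappa(t)$ itself is known for the quadratic model \cite[Theorem 1.2]{cn}. For subcritical data and a class of coefficients which includes those of LSW, it was obtained by Conlon and Dabkowski \cite{cd}, who start from the same transformation. We neither use nor reprove these convergence theorems.

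Our argument concerns only the spacing of the characteristics on which $w=e^{t-n}$, for integer $n$. Condition (\ref{third}) makes the cross ratio of any four characteristics monotone in time, so one gap in this sequence cannot be much smaller than the preceding ones. We prove this in $\S2$. In $\S3$ we deduce the upper bound on $\kappa(\cdot)$ and the limit (\ref{avg}) for all $\beta_0\le1$ at once. In $\S4$ the same inequality gives the lower bound for critical data.

Several ingredients come from earlier work. Labeling characteristics by the value of $w_0$, and the resulting bound on their position, are found in \cite{np1}. Geometrically spaced levels of $w_0$, the limit (\ref{ratio}) and the monotonicity of the ratio of two gaps are used in the proof of Lemma 4.1 of \cite{cn}, following \cite{c}. The coordinate $\xi$ in $\S3$ is, up to constants, the logarithm of the one in \cite[$\S6$]{cn}, and the easy half of (\ref{avg}) is obtained essentially as in \cite[Lemma 2.5]{cn}. Controlling distortion by cross ratios, or equivalently by the sign of the Schwarzian derivative, is a classical method in one dimensional dynamics \cite{ms}. The Schwarzian derivative also appears in Vel\'azquez's study \cite{v} of LSW characteristics for data without compact support. We prove below everything that we use from these sources.

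\section{Spacing of the Characteristics}
We assume (\ref{phi}), (\ref{psi}), (\ref{beta}) throughout, and set
\[
V(x,t)=\phi(x)-\kappa(t)\psi(x),\qquad \kappa_0=\phi'(1)/\psi'(1),\qquad \la=1/\beta_0-1\ge 0 .
\]
By (\ref{phi}), (\ref{psi}) the function $\psi$ is decreasing, $x+\phi(x)$ increases from $0$ to $1$, and
\be\label{elem}
|\psi'(1)|(1-x)\le\psi(x)\le\psi(0)(1-x),\qquad 0\le\phi(x)\le\kappa_0\psi(x).
\ee
Moreover $V(\cdot,t)$ is concave, $V_x\ge\phi'>-1$, and $V(0,t)<0=V(1,t)$.

A characteristic is a solution of $dy/dt=V(y,t)$. We call it \emph{alive} until it reaches $0$, and we do not follow it further. The constant $1$ is a characteristic, distinct living characteristics never meet, and every point of $(0,1)\times[0,\infty)$ lies on one that goes back to time $0$. Equation (\ref{pde}) says that $e^{-t}w$ is constant on each of them. We write $V[y_1,\dots,y_j]$ for the divided differences of $V(\cdot,t)$. For living characteristics $y_1<y_2$ we then have
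\be\label{gap}
\frac{d}{dt}\log(y_2-y_1)=V[y_1,y_2],\qquad V_x(y_2,t)\le V[y_1,y_2]\le V_x(y_1,t).
\ee
By concavity, $V[y_1,y_2]$ is non-increasing in each of its arguments.

For $n=0,1,2,\dots$ let $x_n(t)$ be a characteristic with $w_0(x_n(0))=e^{-n}$. It exists because $w_0(0)>1$ by (\ref{mass}). Let $T_n\le\infty$ be the time at which it reaches $0$, and let $d_n=x_{n+1}-x_n$. Thus $x_n(0)$ increases to $1$ as $n\ra\infty$, and
\[
w(x_n(t),t)=e^{t-n}\quad\text{for }t<T_n .
\]
The assumption (\ref{beta}) enters only through the following lemma.

\begin{lem}\label{initial}
As $n\ra\infty$ one has
\begin{gather}
d_{n+1}(0)/d_n(0)\ra e^{-\la}, \label{ratio}\\
\log d_n(0)=-\la n+o(n),\qquad \log[1-x_n(0)]=-\la n+o(n). \label{logs}
\end{gather}
If $\la>0$, there is a constant $K\ge1$ such that $1-x_n(0)\le Kd_n(0)$ for all $n$.
\end{lem}
\begin{proof}
Let $g(x)=w_0(x)^{-1}\int_x^1w_0(x')\,dx'$ and $\sigma(x)=-\log w_0(x)$, so that $g'=\beta-1$ and $\sigma'=\beta/g$. Near $x=1$ we may use $\sigma$ as the independent variable, and then $d\log g/d\sigma=1-1/\beta\ra-\la$. Hence $\ell(\sigma)=dx/d\sigma=g/\beta$ satisfies $\ell(\sigma+1)/\ell(\sigma)\ra e^{-\la}$. Since $d_n(0)=\int_n^{n+1}\ell(\sigma)\,d\sigma$ for large $n$, we obtain (\ref{ratio}), and with it the first part of (\ref{logs}).

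If $\la>0$, then (\ref{ratio}) gives $1-x_n(0)=\sum_{j\ge n}d_j(0)\le Kd_n(0)$. The second part of (\ref{logs}) follows because $1-x_n(0)$ lies between $d_n(0)$ and $Kd_n(0)$ when $\la>0$, and between $d_n(0)$ and $1$ when $\la=0$.
\end{proof}

Next we record what is needed from the conservation law. Since $w(\cdot,t)$ is non-increasing, (\ref{mass}) implies $xw(x,t)\le1$. In particular
\be\label{cheb}
x_n(t)\le e^{n-t}\quad\text{for }t<T_n .
\ee

\begin{lem}\label{exit}
One has $T_n>n$ for all $n$. If there is a constant $J$ such that $T_n\le n+J$ for all large $n$, then $\inf\kappa(\cdot)>0$.
\end{lem}
\begin{proof}
If $t\ge T_n$, then every characteristic alive at time $t$ started to the right of $x_n(0)$, so $w(0,t)\le e^{t-n}$. As $w(0,t)>1$ by (\ref{mass}), this forces $t>n$. Under the stated hypothesis we may take $n=\lfloor t-J\rfloor$ for large $t$, and get $w(0,t)\le e^{J+1}$. The numerator in (\ref{kappa}) is at least $\int_0^1xc\,dx=1$, and the denominator is at most $\psi(0)w(0,t)$. This bounds $\kappa(t)$ below for large $t$, which suffices since $\kappa(\cdot)$ is continuous and positive.
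\end{proof}

The remaining estimates are based on the next lemma.

\begin{lem}\label{cross}
Assume (\ref{third}). Then for $0<y_1<y_2<y_3<y_4\le1$,
\be\label{four}
V[y_1,y_3]+V[y_2,y_4]-V[y_1,y_2]-V[y_3,y_4]\le0 .
\ee
For each integer $k\ge2$ and all sufficiently large $n$,
\be\label{key}
x_{n+k+1}(n)-x_{n+1}(n)\le 2k^2e^{\la k}\,d_{n+k}(n).
\ee
\end{lem}
\begin{proof}
The left side of (\ref{four}) is
\[
(y_3-y_2)\big(V[y_1,y_2,y_3]-V[y_2,y_3,y_4]\big)=-(y_3-y_2)(y_4-y_1)V[y_1,y_2,y_3,y_4].
\]
The last divided difference is a value of $V_{xxx}/6=(\phi'''-\kappa\psi''')/6\ge0$, which proves (\ref{four}). By (\ref{gap}), this inequality says that the cross ratio
\[
Q(t)=\frac{y_3-y_1}{y_2-y_1}\cdot\frac{y_4-y_2}{y_4-y_3}
\]
of four living characteristics is non-increasing in $t$. We apply this to $x_n$, $x_{n+1}$, $x_{n+k}$, $x_{n+k+1}$, which are alive at time $n$ by Lemma \ref{exit}. The first factor of $Q$ exceeds $1$, so
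\[
\frac{x_{n+k+1}(n)-x_{n+1}(n)}{d_{n+k}(n)}\le Q(n)\le Q(0).
\]
By (\ref{ratio}), as $n\ra\infty$ the number $Q(0)$ tends to $\sum_{j=0}^{k-1}e^{-\la j}\sum_{j=0}^{k-1}e^{\la j}\le k^2e^{\la k}$.
\end{proof}

\section{Global Stability for subcritical initial data}
In this section we prove Theorem \ref{sub}. Only the first lemma requires $\beta_0<1$.

\begin{lem}\label{lower}
If $\beta_0<1$, then $\inf\kappa(\cdot)>0$.
\end{lem}
\begin{proof}
Since $V[x_n,1]\le V[x_n,x_{n+1}]$, the ratio $(1-x_n)/d_n$ is non-increasing in time. By Lemma \ref{initial} it is therefore at most $K$. For $t<T_n$ we obtain from (\ref{cheb}) that
\[
1\le x_n(t)+Kd_n(t)\le Kx_{n+1}(t)\le Ke^{n+1-t}.
\]
Thus $T_n\le n+1+\log K$, and Lemma \ref{exit} applies.
\end{proof}

\begin{lem}\label{upper}
Assume (\ref{third}) and $0<\beta_0\le1$. There is $\del>0$ such that for all large $n$,
\be\label{away}
x_{n+4}(t)\le1-\del\quad\text{when }n+2\le t\le n+3 .
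\ee
Consequently $\sup\kappa(\cdot)<\infty$.
\end{lem}
\begin{proof}
Let $\xi(x)=\int_0^xdx'/\psi(x')$, which tends to $\infty$ as $x\ra1$ by (\ref{elem}). Along a characteristic $d\xi/dt=\phi/\psi-\kappa(t)$, and $0\le\phi/\psi\le\kappa_0$. Hence the difference of the values of $\xi$ on two characteristics changes at rate at most $\kappa_0$, however large $\kappa$ may be.

From (\ref{key}) with $k=4$ we have $x_{n+4}(n)-x_{n+1}(n)\le A[1-x_{n+4}(n)]$, where $A=32e^{4\la}$. Using (\ref{elem}) we get
\[
\xi(x_{n+4}(n))-\xi(x_{n+1}(n))\le\frac{x_{n+4}(n)-x_{n+1}(n)}{\psi(x_{n+4}(n))}\le\frac{A}{|\psi'(1)|}\ .
\]
Fix $t\in[n+2,n+3]$ and let $y$ be the characteristic with $y(t)=1/2$. Then
\[
w(y(n),n)=e^{n-t}w(1/2,t)\le2e^{-2}<e^{-1}=w(x_{n+1}(n),n),
\]
so $y(n)>x_{n+1}(n)$. Following $y$ and $x_{n+4}$ from time $n$ to time $t$, we conclude that
\[
\xi(x_{n+4}(t))-\xi(1/2)\le A/|\psi'(1)|+3\kappa_0 .
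\]
This proves (\ref{away}).

For large $t$ it follows that $w(1-\del,t)\le e^{-1}\le e^{-1}w(0,t)$. The denominator in (\ref{kappa}) is then at least $\psi(1-\del)(1-e^{-1})w(0,t)$, while the numerator is at most $w(0,t)$. Hence $\kappa(t)$ is bounded for large $t$, and by continuity for all $t$.
\end{proof}

\begin{lem}\label{average}
Assume (\ref{third}) and $0<\beta_0\le1$. Then (\ref{avg}) holds.
\end{lem}
\begin{proof}
For large $T$ put $n=\lfloor T\rfloor-2$, $a=x_{n+3}$ and $b=x_{n+4}$. Both characteristics are alive on $[0,T]$, and
\[
V[a,1]+V[b,1]-V[a,b]\le V_x(1,t)\le V[a,b].
\]
The first inequality is (\ref{four}) with $y_1=a$, $y_2=b$, $y_4=1$ and $y_3\ra1$, and the second is concavity. Integrating by means of (\ref{gap}), we find
\[
\left[\log\frac{(1-a)(1-b)}{b-a}\right]_{t=0}^{t=T}\le\int_0^TV_x(1,t)\,dt\le\Big[\log(b-a)\Big]_{t=0}^{t=T}.
\]
At time $T$ we have $b-a\le1$, and $(1-a)(1-b)/(b-a)\ge1-b\ge\del$ by (\ref{away}). At time $0$ both logarithms equal $-\la T+o(T)$ by (\ref{logs}). The integral is therefore $\la T+o(T)$. Since $V_x(1,t)=\phi'(1)+|\psi'(1)|\kappa(t)$, this is (\ref{avg}).
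\end{proof}

\begin{proof}[Proof of Theorem \ref{sub}]
Combine Lemmas \ref{lower}, \ref{upper} and \ref{average}.
\end{proof}

\section{The Critical Case}
We now assume (\ref{third}) and $\beta_0=1$, so that $\la=0$. By Lemmas \ref{upper} and \ref{average}, only the lower bound on $\kappa(\cdot)$ remains to be proved. Consider
\[
D_n=d_{n+1}(n)>0,
\]
the distance at time $n$ between the points where $w=e^{-1}$ and $w=e^{-2}$. In passing from $D_n$ to $D_{n+k}$ we move $k$ gaps to the right, which by (\ref{key}) costs only a factor of order $k^2$, and we let $k$ units of time elapse. If the characteristics involved are close together, (\ref{cheb}) forces them all toward the origin, where gaps grow exponentially. This prevents $D_n$ from becoming small.

\begin{lem}\label{nocollapse}
One has $\inf_nD_n>0$.
\end{lem}
\begin{proof}
By (\ref{phi}) there is $x_*\in(0,1)$ with $\phi'(x_*)>0$. Choose $L>0$, and then an integer $k>L$, such that
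\be\label{choice}
e^{1-L}\le x_*/2,\qquad (k-L)\phi'(x_*)-L\ge\log A,\quad\text{where }A=2(k+1)^2 .
\ee
It suffices to find $\ve>0$ such that
\be\label{rec}
D_{n+k}\ge\min\{D_n,\ve\}\quad\text{for all large }n .
\ee
Put $Z=x_{n+1}$, $Y=x_{n+k+2}$ and $I=\int_n^{n+k}\phi'(Y(t))\,dt\ge-k$. By (\ref{gap}) we have $\frac{d}{dt}\log d_{n+k+1}\ge\phi'(Y)$ on $[n,n+k]$. Together with (\ref{key}), applied with $k+1$ in place of $k$, this gives
\be\label{step}
D_{n+k}\ge e^Id_{n+k+1}(n)\ge A^{-1}e^I\,[Y(n)-Z(n)].
\ee
Since $Y(n)-Z(n)\ge D_n$, the inequality (\ref{rec}) holds if $I\ge\log A$.

Suppose then that $I<\log A$. There is a time $s\in[n+L,n+k]$ with $Y(s)>x_*$, for otherwise $I\ge-L+(k-L)\phi'(x_*)\ge\log A$. We first show that $Y$ stays away from the origin before time $s$. The function $p(x)=x+\phi(x)$ satisfies $p'>0$ and $V\le p$, so that $\frac{d}{dt}\log p(Y)\le p'(Y)$. Hence for $n\le t\le s$,
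\[
\log\frac{p(x_*)}{p(Y(t))}\le\int_n^{n+k}p'(Y(t'))\,dt'=k+I<k+\log A .
\]
As $p$ is continuous with $p(0)=0$, there is $\eta\in(0,x_*/2)$, independent of $n$, such that $Y\ge2\eta$ on $[n,s]$.

By Lemma \ref{upper} there is a constant $M>0$ with $V_x(\eta,t)\le M$ for all $t$. We claim that
\be\label{wide}
Y(n)-Z(n)\ge\eta e^{-Mk}.
\ee
For $t\in[n,s]$, as long as $Y-Z<\eta$ we have $Z>\eta$, and so $\frac{d}{dt}\log(Y-Z)\le M$ by (\ref{gap}). If (\ref{wide}) failed, then $Z$ would therefore stay alive and within distance $\eta$ of $Y$ on all of $[n,s]$. This would give $Z(s)>x_*/2$, whereas (\ref{cheb}) and (\ref{choice}) give $Z(s)\le e^{1-L}\le x_*/2$. Thus (\ref{wide}) holds, and (\ref{step}) yields (\ref{rec}) with $\ve=A^{-1}\eta e^{-(M+1)k}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
Choose an integer $J\ge1$ with $2^{J+1}e^{1-J}<\inf_nD_n$. By (\ref{ratio}) we have $d_{m+J+1}(0)\le2^{J+1}d_m(0)$ for all large $m$. Suppose that such an $m$ has $T_m>m+J$, and put $n=m+J$. By (\ref{gap}) and concavity, the ratio $d_{n+1}/d_m$ is non-increasing on $[0,n]$. Using (\ref{cheb}) we obtain
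\[
D_n\le2^{J+1}d_m(n)\le2^{J+1}x_{m+1}(n)\le2^{J+1}e^{1-J},
\]
which contradicts the choice of $J$. Hence $T_m\le m+J$ for all large $m$, and $\inf\kappa(\cdot)>0$ by Lemma \ref{exit}. The other assertions are Lemmas \ref{upper} and \ref{average}.
\end{proof}

\begin{rem}
The beta function was used only to derive (\ref{ratio}). Both theorems therefore hold for any initial data satisfying (\ref{ratio}) with some $\la\ge0$, if $\beta_0$ is defined to be $1/(1+\la)$.
\end{rem}

\end{document}
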